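\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage{thmtools,thm-restate}

\title{The nonvanishing of restriction coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restriction coefficients, Frobenius transform, plethysm, hook Schur functions}
\subjclass{05E05, 05E10}

\newcommand{\K}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}[1]{\mathscr{F}\{#1\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rows}{rows}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{abstract}
The restriction coefficient $r_\lambda^\mu$ is the multiplicity of the Specht module $V_\mu$ in the Schur module $\mathbb{S}^\lambda\K^n$. We give an explicit family of inequalities that hold whenever $r_\lambda^\mu>0$. Each of them is tight for every $\mu$, and one of them is Lee's Durfee square bound.

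Our main results say that these inequalities are also sufficient, up to an absolute constant. If an arbitrary Young diagram satisfies them with a constant factor to spare, then it contains a partition $\lambda$ with $r_\lambda^\mu>0$. We also prove converses for individual coefficients, under a condition that excludes shapes consisting mostly of very short rows. Finally, we show that every Kronecker coefficient is a restriction coefficient, so that deciding positivity exactly is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a partition of $n\geq1$, and let $V_\mu$ be the corresponding Specht module. View $\Sym_n$ as the group of permutation matrices in $GL_n(\K)$. Which Schur modules $\mathbb{S}^\lambda\K^n$ contain $V_\mu$? That is, when is the \emph{restriction coefficient}
\[r_\lambda^\mu=\dim\Hom_{\Sym_n}(V_\mu,\mathbb{S}^\lambda\K^n)\]
nonzero?

Using the Frobenius transform, Lee \cite{Lee} proved that $r_\lambda^\mu>0$ for some $\lambda$ with $\lambda_1\leq k$ if and only if the Durfee square of $\mu$ has side at most $2^{k-1}$. He also proved that $r_\lambda^\mu>0$ implies $|\lambda\cap\hat\mu|\geq2|\hat\mu|-|\lambda|$, where $\hat\mu=(\mu_2,\mu_3,\ldots)$. More is known for special shapes. There are combinatorial rules when $\lambda$ has at most three columns \cite{Lee3}, and results for hooks \cite{Nar} and for the trivial and sign representations \cite{NPPS}. Heaton, Sriwongsa, and Willenbring \cite{HSW} found every Specht module inside certain Schur modules with two rows. In this paper, we answer the question for general shapes, up to an absolute constant.

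\begin{defi}
A \emph{weighting} $w$ consists of two finite, possibly empty, sets of variables $x=\{x_1,x_2,\ldots\}$ and $y=\{y_1,y_2,\ldots\}$, with a nonnegative real weight for each variable. The weight of a monomial is the sum of the weights of its factors. A \emph{letter} is a monomial, possibly $1$, that is squarefree in $y$. It is \emph{even} or \emph{odd} according to its degree in $y$.

Let $a_i$, $b_i$, $A_i$, and $B_i$ be the $i$th smallest weight, counted with multiplicity, of an $x$-variable, a $y$-variable, an even letter, and an odd letter, respectively. The value is $\infty$ if there are fewer than $i$ of them. Define
\[w(\lambda)=\sum_{(i,j)\in\lambda}\min(a_i,b_j),\qquad w^*(\mu)=\sum_{(i,j)\in\mu}\min(A_i,B_j).\]
We write $\lambda\succeq_C\mu$ if $w(\lambda)\geq Cw^*(\mu)$ for every weighting $w$, and we abbreviate $\succeq_1$ to $\succeq$.
\end{defi}

In Section~\ref{section:vanishing}, we will prove the following vanishing theorem.

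\begin{restatable}{theorem}{vanishing}\label{theorem:vanishing}
For every partition $\mu$ and every weighting $w$,
\[\min\{w(\lambda)\colon r_\lambda^\mu>0\}=w^*(\mu).\]
In particular, $r_\lambda^\mu=0$ unless $\lambda\succeq\mu$.
\end{restatable}

For example, take no $x$-variables and $k\geq1$ $y$-variables of weight $0$. There are $2^{k-1}$ letters of each parity, and Theorem~\ref{theorem:vanishing} becomes Lee's Durfee square theorem. If these variables have weight $1$ instead, it gives the smallest size of a partition $\lambda$ with $\lambda_1\leq k$ and $r_\lambda^\mu>0$.

Theorem~\ref{theorem:vanishing} follows quickly from a tableau formula of Orellana and Zabrocki \cite{OZ}. Most of the paper concerns its converse. In Sections~\ref{section:rectangle} and~\ref{section:diagram}, we will replace the strip $\lambda_1\leq k$ in Lee's theorem by an arbitrary Young diagram.

\begin{restatable}{theorem}{anydiagram}\label{theorem:diagram}
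There is a positive integer $C_0$ such that for all partitions $\nu$ and $\mu$, each of the following statements implies the next.
\begin{enumerate}[label=(\Alph*)]
\item $\nu\succeq_{C_0}\mu$.
\item There is a partition $\lambda\subseteq\nu$ with $r_\lambda^\mu>0$.
\item $\nu\succeq\mu$.
\end{enumerate}
\end{restatable}

In Section~\ref{section:individual}, we will turn to individual coefficients. Tensoring with the determinant only transposes $\mu$, so we first normalize $\lambda$. For $\ell(\lambda)\leq n$, let $m=\lambda_{\lfloor n/2\rfloor+1}$, and let $\lambda^\circ$ be the partition formed by the nonzero numbers $|\lambda_i-m|$ with $1\leq i\leq n$. Let $\mu^\circ=\mu$ if $m$ is even and $\mu^\circ=\mu^T$ if $m$ is odd. Thus $(\lambda^\circ,\mu^\circ)=(\lambda,\mu)$ whenever $\ell(\lambda)\leq n/2$. Multiples and floors of partitions are taken part by part.

\begin{restatable}{theorem}{individual}\label{theorem:individual}
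There is a positive integer $C$ with the following property. Let $|\mu|=n$ and $\ell(\lambda)\leq n$.
\begin{enumerate}[label=(\alph*)]
\item If $r_\lambda^\mu>0$, then $2\lambda^\circ\succeq\mu^\circ$.
\item If $\lfloor\lambda^\circ/C\rfloor\succeq\mu^\circ$ and at least half of the parts of $\lambda^\circ$ are at least $C$, then $r_\lambda^\mu>0$.
\end{enumerate}
\end{restatable}

When $\mu$ has a long first row, there is no need to shrink the diagram of $\lambda$. In particular, the next theorem applies to the stable restriction coefficients, which arise as $\mu_1\to\infty$. (Since $A_1=0$, the number $w^*(\mu)$ does not depend on $\mu_1$.)

\begin{restatable}{theorem}{stablerange}\label{theorem:stable}
There is a positive integer $C$ with the following property. Suppose that $\mu_1-\mu_2\geq2\ell(\lambda)+6$ and that at least half of the parts of $\lambda$ are at least $C$. If $\lambda\succeq_C\mu$, then $r_\lambda^\mu>0$.
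\end{restatable}

The condition on the parts cannot be dropped from either theorem. For $\mu=(n)$ all the inequalities hold, but $\wedge^k\K^n$ has no invariants when $k\geq2$.

It is natural to ask for a criterion with no constant. In Section~\ref{section:kronecker}, we will see that $C_0=1$ is not allowed, and that no exact criterion can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{restatable}{theorem}{kronecker}\label{theorem:kronecker}
Let $\alpha,\beta,\gamma$ be partitions of $k\geq1$, and let $u=1+2k+\binom{k+1}{2}$. Let $\mu$ consist of $u$ parts equal to $k$ followed by the parts of $\gamma$, and let
\[\lambda=(\alpha_1+k^2+2k,\ldots,\alpha_k+k^2+2k,\ \beta_1+k,\ldots,\beta_k+k).\]
Then $r_\lambda^\mu$ is the Kronecker coefficient $g_{\alpha\beta\gamma}$, and $r_\kappa^\mu=0$ for all $\kappa\subsetneq\lambda$. Consequently, deciding whether a restriction coefficient is positive and deciding statement \textup{(B)} of Theorem~\ref{theorem:diagram} are both NP-hard, even for unary input.
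\end{restatable}

We have not tried to optimize the constants, and we do not obtain a combinatorial interpretation of $r_\lambda^\mu$. We also do not know whether the assumption on $\mu_1-\mu_2$ in Theorem~\ref{theorem:stable} can be weakened to $\ell(\lambda)\leq|\mu|/2$.

\section{Preliminaries}
We use the standard notation for symmetric functions \cite[Chapter~I]{Mac}, with $\lambda^T$ for the transpose and $f[g]$ for plethysm. Write $f\leq g$ if $g-f$ is Schur positive. A \emph{constituent} of $f$ is a partition $\lambda$ with $\langle f,s_\lambda\rangle\neq0$, and a \emph{$k$-constituent} is a constituent with at most $k$ rows. The \emph{width} of $\lambda$ is $\lambda_1$.

The partition $\lambda+\mu$ has the columns of $\lambda$ and $\mu$, and $\lambda\sqcup\mu$ has their rows. Let $\rows(\nu/\lambda)$ be the partition formed by the row lengths of $\nu/\lambda$. We will often use three consequences of the Littlewood--Richardson rule: every constituent of $s_\lambda s_\mu$ contains $\lambda$ and $\mu$; both $\lambda+\mu$ and $\lambda\sqcup\mu$ are constituents of $s_\lambda s_\mu$; and $\nu$ is a constituent of $s_\lambda s_{\rows(\nu/\lambda)}$.

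Recall that $s_\mu[f+g]=\sum c^\mu_{\alpha\beta}s_\alpha[f]s_\beta[g]$ and that
\begin{equation}\label{equation:omega}
\omega(s_\mu[g])=\begin{cases}s_\mu[\omega g]&\text{if all terms of $g$ have even degree;}\\ s_{\mu^T}[\omega g]&\text{if all terms of $g$ have odd degree.}\end{cases}
\end{equation}

Let $H=1+h_1+h_2+\cdots$ and $H_+=H-1$. Littlewood's formula \cite[Theorem~XI]{Lit} states that
\[r_\lambda^\mu=\langle s_\lambda,s_\mu[H]\rangle.\]
The \emph{Frobenius transform} \cite{Lee} is the linear map given by $\F{s_\lambda}=\sum_\mu r_\lambda^\mu s_\mu$. Because restriction commutes with tensor products, $\F{fg}=\F{f}\ast\F{g}$, where $\ast$ is the Kronecker product.

\begin{lemma}\label{lemma:firstrow}
We have
\[s_{\hat\mu}[H_+]\,h_{\mu_1-\mu_2}[H]\leq s_\mu[H]\leq s_{\hat\mu}[H_+]\,h_{\mu_1}[H].\]
In particular, every constituent $\kappa$ of $s_{\hat\mu}[H_+]$ has $r_\kappa^\mu>0$, and every $\lambda$ with $r_\lambda^\mu>0$ contains such a constituent.
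\end{lemma}
\begin{proof}
The series $s_\mu[1+H_+]$ is the sum of $s_\rho[H_+]$ over all $\rho$ with $\mu_i\geq\rho_i\geq\mu_{i+1}$ for all $i$. Each such $\rho$ is obtained by adding to $\hat\mu$ a horizontal strip of size at most $\mu_1$. Conversely, every horizontal strip of size at most $\mu_1-\mu_2$ gives such a $\rho$. Now use the Pieri rule and $h_m[H]=\sum_{j\leq m}h_j[H_+]$.
\end{proof}

The next lemma is the well-known semigroup property. Luo and Sellke \cite{LS} used its analogue for Kronecker coefficients to assemble Young diagrams from small pieces, and we will use it in the same spirit.

\begin{lemma}\label{lemma:semigroup}
Let $G$ be Schur positive, and let $\lambda,\lambda'$ be constituents of $s_\mu[G]$, $s_{\mu'}[G]$ respectively.
\begin{enumerate}[label=(\alph*)]
\item $\lambda+\lambda'$ is a constituent of $s_{\mu+\mu'}[G]$.
\item If all terms of $G$ have even degree, $\lambda\sqcup\lambda'$ is a constituent of $s_{\mu+\mu'}[G]$.
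\item If all terms of $G$ have odd degree, $\lambda\sqcup\lambda'$ is a constituent of $s_{\mu\sqcup\mu'}[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only finitely many terms of $G$ matter, so we may regard $G$ as the character of a finite-dimensional $GL_k$-module $W$, with $k$ large. The ring $\bigoplus_\mu\mathbb{S}^\mu W$ is the multihomogeneous coordinate ring of a flag variety, hence a domain. Multiplying two $GL_k$-highest weight vectors proves (a). Parts (b) and (c) follow by applying (a) to $\omega G$ and using \eqref{equation:omega}.
\end{proof}

\section{The vanishing theorem}\label{section:vanishing}
Let $x$ and $y$ be ordered alphabets. A \emph{hook tableau} of shape $\lambda$ consists of a semistandard tableau in $x$ of some shape $\alpha\subseteq\lambda$, together with a filling of $\lambda/\alpha$ by $y$ that increases strictly along rows and weakly down columns. Their generating function is the hook Schur function of Berele and Regev \cite{BR}:
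\[s_\lambda(x|y)=\sum_{\alpha,\beta}c^\lambda_{\alpha\beta}s_\alpha(x)s_{\beta^T}(y).\]
Its linear extension $f\mapsto f(x|y)$ is the ring homomorphism that sends $p_r$ to $p_r(x)+(-1)^{r-1}p_r(y)$. The coefficient of $x^\gamma y^\delta$ in $f(x|y)$ is $\langle f,h_\gamma e_\delta\rangle$.

The following lemma describes the Newton polytope of $s_\lambda(x|y)$. Hiep and Nguyen-Dang \cite{HN} have a more precise result on that polytope.

\begin{lemma}\label{lemma:minweight}
The least weight of a monomial of $s_\lambda(x|y)$ is $w(\lambda)$, where the minimum of the empty set is $\infty$.
\end{lemma}
\begin{proof}
Order each alphabet by weight. Row $i$ of a hook tableau has $\alpha_i$ entries from $x$, each of weight at least $a_i$, and $\lambda_i-\alpha_i$ distinct entries from $y$. So its weight is at least
\[\alpha_ia_i+b_1+\cdots+b_{\lambda_i-\alpha_i}\geq\sum_{j\leq\lambda_i}\min(a_i,b_j).\]
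If $w(\lambda)<\infty$, let $\alpha_i=\#\{j\leq\lambda_i\colon a_i\leq b_j\}$. This is a partition. Filling row $i$ with $\alpha_i$ copies of $x_i$ followed by $y_1,y_2,\ldots$ gives a hook tableau of weight $w(\lambda)$.
\end{proof}

\vanishing*
\begin{proof}
Let $X$ and $Y$ be the sets of even and odd letters. Then
\[p_r[H](x|y)=\frac{\prod_j(1+(-1)^{r-1}y_j^r)}{\prod_i(1-x_i^r)}=p_r(X|Y).\]
By Littlewood's formula,
\begin{equation}\label{equation:letters}
\sum_\lambda r_\lambda^\mu s_\lambda(x|y)=s_\mu[H](x|y)=s_\mu(X|Y).
\end{equation}
(This is a form of the main result of \cite{OZ}.) All coefficients are nonnegative, so by Lemma~\ref{lemma:minweight}, the least weight on the left is $\min\{w(\lambda)\colon r_\lambda^\mu>0\}$. The same lemma, applied to finite subsets of $X$ and $Y$, shows that the least weight on the right is $w^*(\mu)$.
\end{proof}

\section{Partitions inside a rectangle}\label{section:rectangle}
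Theorem~\ref{theorem:vanishing} produces extremal constituents, like those studied by Paget and Wildon \cite{PW}. Their rows may have very unequal lengths. In this section, we will find constituents whose boxes are spread evenly.

\begin{prop}\label{proposition:rectangle}
Let $k\geq1$. Suppose that $r_\lambda^\mu>0$, where $\ell(\lambda)\leq k$ and $|\lambda|\leq N$. Then $r_\kappa^\mu>0$ for some $\kappa$ with at most $k$ rows and at most $220(N/k+\sqrt N)$ columns. The same holds with the roles of rows and columns exchanged in both $\lambda$ and $\kappa$.
\end{prop}

We begin with three lemmas. Let $(g_d)$ be either of the sequences $(h_d)$ and $(e_d)$, and let $\Delta_d(k)$ be the number of monomials of $g_d(x_1,\ldots,x_k)$. The monomials of $e_j[g_d](x_1,\ldots,x_k)$ are the products of $j$ distinct ones. For $d,j\geq1$, let $P_d(j)$ be the least $P$ with $\Delta_d(P)\geq j$.

\begin{lemma}\label{lemma:tile}
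Let $P=P_d(j)$. Then $e_j[g_d]$ has a $P$-constituent of width at most $4dj/P$.
\end{lemma}
\begin{proof}
Since $j\leq\Delta_d(P)$, there is a $P$-constituent $\kappa$. Choose one with $\kappa_P$ minimal.

Suppose that $g_d=e_d$. Then $\kappa_1\leq j$, which suffices if $P\leq2d$. If $P>2d$, then
\[P\kappa_1\leq P\binom{P-1}{d-1}=\frac{dP}{P-d}\binom{P-1}{d}<2dj.\]

Suppose that $g_d=h_d$. The case $P=1$ is clear, so let $P\geq2$. The least exponent of $x_P$ in a Schur polynomial $s_\rho(x_1,\ldots,x_P)$ is $\rho_P$. Hence $x^\kappa$ is a product of $j$ distinct monomials of degree $d$ with the least possible total exponent of $x_P$. For some $t$, these are all the monomials in which $x_P$ has exponent less than $t$, and some in which it has exponent $t$. By symmetry in $x_1,\ldots,x_{P-1}$, those of the first kind contribute at most $dj/(P-1)$ to $\kappa_1$. Substituting $x_1$ for $x_P$ sends those of the second kind to distinct monomials in $x_1,\ldots,x_{P-1}$, so they contribute at most $d\Delta_d(P-1)/(P-1)<dj/(P-1)$. Thus $\kappa_1\leq2dj/(P-1)\leq4dj/P$.
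\end{proof}

\begin{lemma}\label{lemma:onedegree}
Let $d,k\geq1$ and $\ell(\mu)\leq\Delta_d(k)$.
\begin{enumerate}[label=(\alph*)]
\item If $d$ is odd, $s_\mu[g_d]$ has a $k$-constituent of width at most $8d|\mu|/k+d\mu_1$.
\item If $d$ is even, $s_\mu[e_d]$ has a $k$-constituent of width at most $8d|\mu|/k+\ell(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lemma:semigroup}(a), we may assume that $\mu=(1^j)$. Let $i$ be the least positive integer with $\lceil j/i\rceil P_d(i)\leq k$. Then $i\leq j$. Put $t=\lceil j/i\rceil$. By Lemmas~\ref{lemma:tile} and~\ref{lemma:semigroup}(c), $e_{ti}[g_d]$ has a $k$-constituent of width at most $\min(di,4di/P_d(i))$. Since $e_{ti}\leq e_je_{ti-j}$, it contains a constituent of $e_j[g_d]$. If $i=1$, the width is at most $d$. Otherwise, the minimality of $i$ gives
\[k<\lceil j/(i-1)\rceil P_d(i-1)\leq(2j/i)P_d(i),\]
so the width is at most $8dj/k$.

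(b) We use shelf packing, as in \cite{CGJT}. For a column of $\mu$ of length $j$, take the constituent from Lemma~\ref{lemma:tile} and enclose it in a rectangle of the same width and of height $P_d(j)\leq k$. This rectangle has width at most $j$ and area at most $4dj$. Go through the rectangles in decreasing order of width and stack them vertically, starting a new stack whenever the height would exceed $k$. Place the stacks side by side. By Lemma~\ref{lemma:semigroup}(a,b), we get a $k$-constituent of $s_\mu[e_d]$ whose width is the sum of the widths of the stacks.

The first stack has width at most $\ell(\mu)$. For each later stack, $k$ times its width is at most the area of its first rectangle plus the areas of the rectangles in the preceding stack. So the later stacks have total width at most $2\cdot4d|\mu|/k$.
\end{proof}

\begin{lemma}\label{lemma:alldegrees}
Suppose that $s_\mu[G]$ has a $k$-constituent of size at most $N$.
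\begin{enumerate}[label=(\alph*)]
\item If $G=g_1+g_3+g_5+\cdots$, it has one of width at most $110(N/k+\sqrt N)$.
\item If $G=e_2+e_4+e_6+\cdots$, it has one of width at most $8N/k+\ell(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $\mu$ from the top into bands $\mu^{(d)}$ of $\Delta_d(k)$ consecutive rows, where $d$ runs through the degrees in $G$ in increasing order and the last band may be incomplete. By assumption, there is a semistandard tableau of shape $\mu$ and total degree at most $N$ whose entries are monomials of $G(x_1,\ldots,x_k)$, ordered by degree. Therefore the bands exhaust $\mu$, and $\sum_dd|\mu^{(d)}|\leq N$. Also,
\[s_\mu[G]\geq\prod_ds_{\mu^{(d)}}[g_d].\]
Apply Lemma~\ref{lemma:onedegree} to each factor and add the constituents. This proves (b).

In case (a), suppose that $d\geq3$ and that $\mu^{(d)}$ is nonempty. Then $\mu^{(d-2)}$ has $\Delta_{d-2}(k)\geq k$ rows, so $d\mu^{(d)}_1\leq3(d-2)|\mu^{(d-2)}|/k$. Hence $s_\mu[G]$ has a $k$-constituent of width at most
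\begin{equation}\label{equation:firstbound}
11N/k+\mu_1.
\end{equation}

To remove the term $\mu_1$, we treat short columns separately. Let $\rho$ be a partition with $\ell(\rho)\leq k/2$ and $1\leq|\rho|\leq k^2$, and put $k'=\lceil66\sqrt{|\rho|}\rceil$. Since $\binom{k'}3\geq|\rho|$, the series $s_{\rho^T}[\omega G]$ has a $k'$-constituent of size $3|\rho|$. By \eqref{equation:firstbound} for $\omega G$, it has one of width at most $33|\rho|/k'+\ell(\rho)\leq k$. By \eqref{equation:omega}, $s_\rho[G]$ has a $k$-constituent of width at most $k'\leq67\sqrt{|\rho|}$.

Now divide the columns of $\mu$ of length at most $k/2$ into such partitions $\rho$, all but at most one of which have size at least $k^2/2$. Since $|\mu|\leq N$, the resulting widths sum to at most $67\sqrt2N/k+67\sqrt N$. At most $2N/k$ columns of $\mu$ remain. For the partition that they form, \eqref{equation:firstbound} gives width at most $13N/k$. Lemma~\ref{lemma:semigroup}(a) completes the proof.
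\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:rectangle}]
First suppose that $\ell(\lambda)\leq k$. By Lemma~\ref{lemma:firstrow}, $s_{\hat\mu}[H_+]$ has a $k$-constituent of size at most $N$. The map $m\mapsto x_1^{\deg m-1}m$ sends nonconstant monomials injectively to monomials of odd degree. So $s_{\hat\mu}[h_1+h_3+\cdots]$ has a $k$-constituent of size at most $2N$. Now apply Lemmas~\ref{lemma:alldegrees}(a) and~\ref{lemma:firstrow}.

Next suppose that $\lambda_1\leq k$. Let $w$ have no $x$-variables and $k$ $y$-variables of weight $1$. By Theorem~\ref{theorem:vanishing},
\[\sum_{(i,j)\in\hat\mu}\min(A_{i+1},B_j)=w^*(\mu)\leq N.\]
Let $\alpha_i=\#\{j\leq\hat\mu_i\colon A_{i+1}\leq B_j\}$ and $\beta=\rows(\hat\mu/\alpha)$. The left side is $N_1+N_2$, where $N_1=\sum_i\alpha_iA_{i+1}$ and $N_2=\sum_j\beta^T_jB_j$. Tableaux with constant rows show that $s_\alpha[e_2+e_4+\cdots]$ and $s_{\beta^T}[e_1+e_3+\cdots]$ have $k$-constituents of sizes $N_1$ and $N_2$.

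For $j\leq k$ we have $B_j=1<A_2$. So $\alpha_i>0$ implies $\hat\mu_i>k$, and $\ell(\alpha)\leq N/k$. Finally,
\[\omega(s_{\hat\mu}[H_+])\geq s_\alpha[e_2+e_4+\cdots]\,s_{\beta^T}[e_1+e_3+\cdots].\]
By Lemma~\ref{lemma:alldegrees}, this has a $k$-constituent of width at most $9N/k+110(N/k+\sqrt N)$. Take $\kappa$ to be its transpose.
\end{proof}

\section{Partitions inside an arbitrary diagram}\label{section:diagram}
We now come to the converse of Theorem~\ref{theorem:vanishing}.

\anydiagram*

The plan is to divide the rows and columns of $\nu$ into blocks of comparable lengths, and to give each block a quota of boxes. We find a monomial of \eqref{equation:letters} that respects all the quotas at once, and then apply Proposition~\ref{proposition:rectangle} to each block. The next lemma supplies the monomial.

\begin{lemma}\label{lemma:rounding}
Divide finitely many variables $x,y$ into blocks $\tau$, with quotas $Q_\tau\geq1$ satisfying $\sum_\tau Q_\tau^{-1/4}\leq14$. Let $0<\delta\leq1/56$. Suppose that
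\[w^*(\mu)\leq\delta\sum_\tau c_\tau Q_\tau\]
whenever $w$ gives a common positive weight $c_\tau$ to the variables of each block $\tau$. Then $s_\mu[H](x|y)$ has a monomial whose degree in each block $\tau$ is at most $9\sqrt\delta\,Q_\tau$.
\end{lemma}
\begin{proof}
In this proof, a tableau is a hook tableau of shape $\mu$ in the letters, as in \eqref{equation:letters}. Write $\deg_\tau$ for the total degree in block $\tau$.

\emph{Step 1: a random tableau.} Call a tableau \emph{closed} if every divisor of an entry is also an entry. There are finitely many closed tableaux. The number of tableaux in which each letter $m$ occurs $M(m)$ times is
\[\Big\langle s_\mu,\prod_{m\text{ even}}h_{M(m)}\prod_{m\text{ odd}}e_{M(m)}\Big\rangle.\]
Since $h_t\leq h_{t-1}h_1$, $e_t\leq e_{t-1}e_1$, and $h_1=e_1$, this number stays positive if we replace one occurrence of a letter by an unused letter. So for positive weights, every tableau of least weight is closed. By the hypothesis and the minimax theorem, there is a random closed tableau $T$ with $\mathbb{E}\deg_\tau T\leq\delta Q_\tau$ for all $\tau$.

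If an entry of $T$ has degree $t$ in block $\tau$, then $\deg_\tau T\geq1+\cdots+t\geq t^2/2$. By Markov's inequality, the probability that $\deg_\tau m>Q_\tau^{3/4}$ for some entry $m$ and some $\tau$ is at most $2\delta\sum_\tau Q_\tau^{-1/2}\leq1/2$. Condition on the complementary event. Now $\mathbb{E}\deg_\tau T\leq2\delta Q_\tau$, and all entries satisfy $\deg_\tau m\leq Q_\tau^{3/4}$.

\emph{Step 2: fixing the parities.} Let $\alpha$ be the set of boxes whose entry is even with probability at least $1/2$. It is a Young diagram. A \emph{line} is a nonempty column of $\alpha$, which we call even, or a nonempty row of $\mu/\alpha$, which we call odd. The lines partition $\mu$. Each line $L$ is filled with distinct letters of its own parity with probability at least $1/2$, as one sees from the bottom box of a column or the first box of a row. Let $z_{L,m}$ be the conditional probability, given this event, that $m$ occurs in $L$. Then
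\[\sum_mz_{L,m}=|L|,\qquad N_\tau(z):=\sum_{L,m}z_{L,m}\deg_\tau m\leq4\delta Q_\tau.\]

\emph{Step 3: rounding.} We use pipage rounding \cite{AS}. Consider the vectors $z'$ with entries in $[0,1]$ that vanish wherever $z$ does and satisfy $\sum_mz'_{L,m}=|L|$ for all $L$. Define
\[\Psi(z')=\sum_\tau Q_\tau^{-2}\Big((N_\tau(z')-N_\tau(z))^2+\sum_{L,m}z'_{L,m}(1-z'_{L,m})(\deg_\tau m)^2\Big).\]
Then $\Psi(z)\leq4\delta\sum_\tau Q_\tau^{-1/4}\leq56\delta$. If $z'$ is not integral, some line has two fractional coordinates $z'_{L,m}$ and $z'_{L,m'}$. Add $t$ to one and subtract $t$ from the other. Then $\Psi$ is a polynomial in $t$ of degree at most two, and its coefficient of $t^2$ is
\[-2\sum_\tau Q_\tau^{-2}\deg_\tau m\,\deg_\tau m'\leq0.\]
By concavity, we can make one of the two coordinates integral without increasing $\Psi$. Starting from $z$ and repeating, we reach an integral $z'$ with
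\[N_\tau(z')\leq(4\delta+\sqrt{56\delta})Q_\tau\leq9\sqrt\delta\,Q_\tau.\]

The vector $z'$ selects $|L|$ distinct letters of the correct parity for each line $L$. Their product is a monomial of $e_{\alpha^T}(X)e_\beta(Y)$, where $\beta=\rows(\mu/\alpha)$. For every partition $\rho$, the functions $e_{\rho^T}$ and $s_\rho$ have the same monomials, namely those whose sorted exponents are dominated by $\rho$. So this product occurs in $s_\alpha(X)s_{\beta^T}(Y)$, and hence in $s_\mu(X|Y)$.
\end{proof}

We prove slightly more than Theorem~\ref{theorem:diagram} requires, for use in Theorem~\ref{theorem:stable}.

\begin{prop}\label{proposition:room}
For every integer $K\geq2$, there is a positive integer $C_K$ such that if $\nu\succeq_{C_K}\mu$, then $r_\lambda^\mu>0$ for some $\lambda\subseteq\nu$. Moreover, $\lambda$ can be chosen so that at most $\ell(\nu)/3$ indices $i$ satisfy both $\lambda_i>0$ and $\nu_i-\lambda_i<K$.
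\end{prop}
\begin{proof}
If $\nu=\varnothing$, the weighting with no variables shows that $\ell(\mu)\leq1$, and we take $\lambda=\varnothing$. Assume that $\nu\neq\varnothing$.

\emph{Step 1: cutting the diagram.} Let $R(p,q)$ be the number of boxes $(i,j)\in\nu$ with $i>p$ and $j>q$. Choose integers $p,q\geq0$ minimizing
\[K(p+q)+\sqrt{R(p,q)}.\]
Put $R=R(p,q)$, and let $D\leq\sqrt R$ be the side of the Durfee square of the diagram formed by these $R$ boxes. Put $l_i=\nu_i-q$ for $i\leq p$ and $l'_j=\nu^T_j-p$ for $j\leq q$.

Comparing with $(p+D,q+D)$, where no boxes remain, gives $R\leq4K^2D^2$. If $p>0$, comparing with $(p-1,q)$ gives $l_p\geq K^2+2K\sqrt R$. Comparing with $(i-1,\nu_i)$, where again no boxes remain, gives $l_i\geq p-i+1$. Columns behave in the same way, so
\begin{equation}\label{equation:lengths}
l_i\geq\max(2K,4D,p-i+1),\qquad l'_j\geq\max(2K,4D,q-j+1).
\end{equation}

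\emph{Step 2: the blocks.} For $t\geq0$, let
\[I_t=\{i\leq p\colon2^t\leq l_i<2^{t+1}\},\qquad J_t=\{j\leq q\colon2^t\leq l'_j<2^{t+1}\}.\]
Applying \eqref{equation:lengths} to their least elements gives $|I_t|,|J_t|\leq2^{t+1}$. Each nonempty $I_t$ gives a block $\{x_i\colon i\in I_t\}$ with quota $2^t|I_t|$. Each nonempty $J_t$ gives a block $\{y_j\colon j\in J_t\}$ with quota $2^t|J_t|$. If $D>0$, there is also a \emph{central} block $\{x_i\colon p<i\leq\ell(\nu)\}$ with quota $D^2$. We have $\sum_\tau Q_\tau^{-1/4}\leq1+2\sum_{t\geq0}2^{-t/4}<14$.

Give the blocks positive weights $c_\tau$. We claim that
\begin{equation}\label{equation:charge}
w(\nu)\leq4K^2\sum_\tau c_\tau Q_\tau.
\end{equation}
The weights need not increase with the index. However, the number of boxes of $\nu$ outside a given number of rows and columns is smallest when these are the first rows and columns. Counting the boxes of weight above each threshold, we see that $w(\nu)$ is at most the total cost of any way of charging each box $(i,j)$ to one of the variables $x_i$, $y_j$.

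Charge $(i,j)$ to $x_i$ if $j>q$, or if $j\leq q$ and $q-j\leq p-i$. Otherwise charge it to $y_j$. By \eqref{equation:lengths}, $x_i$ is charged at most $2l_i$ times for $i\leq p$, and $y_j$ at most $2l'_j$ times. The central block is charged $R\leq4K^2D^2$ times. This proves \eqref{equation:charge}.

\emph{Step 3: one rectangle for each block.} Fix a small absolute constant $\varepsilon>0$. For $C_K$ large enough, Lemma~\ref{lemma:rounding} applies with $\delta=4K^2/C_K$ and gives a monomial of $s_\mu[H](x|y)$ with block degrees $N_\tau\leq\varepsilon Q_\tau$. Its coefficient is $\langle\F{\prod_\tau f_\tau},s_\mu\rangle$. Here $f_\tau$ has degree $N_\tau$ and has one factor for each variable of $\tau$, which is complete homogeneous for an $x$-variable and elementary for a $y$-variable. Since $\mathscr{F}$ is multiplicative, there are constituents $\sigma^\tau$ of the series $\F{f_\tau}$ such that $\mu$ is a constituent of the Kronecker product of all the $s_{\sigma^\tau}$.

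We claim that $r^{\sigma^\tau}_{\kappa^\tau}>0$ for some $\kappa^\tau$ inside a rectangle with dimensions (rows by columns)
\[|I_t|\times\lfloor2^t/8\rfloor,\qquad\lfloor D/4\rfloor\times\lfloor D/4\rfloor,\qquad\text{or}\qquad\lfloor2^t/8\rfloor\times|J_t|,\]
according to the type of $\tau$. If $\tau$ comes from $I_t$, every constituent of $f_\tau$ has at most $k=|I_t|$ rows. Proposition~\ref{proposition:rectangle} gives width at most $220(\varepsilon+\sqrt{2\varepsilon})2^t$, which is at most $2^t/8$ for small $\varepsilon$. The blocks $J_t$ are handled by the column version.

For the central block, write $N=N_\tau$ and $\sigma=\sigma^\tau$. If $N=0$, take $\kappa^\tau=\varnothing$. Otherwise let $k=\lceil2\sqrt N\rceil$. By Lemma~\ref{lemma:firstrow}, $|\hat\sigma|\leq N\leq\binom{k+1}2$. So $s_{\hat\sigma}[h_2]\leq s_\sigma[H]$ has a $k$-constituent of size at most $2N$. Proposition~\ref{proposition:rectangle} gives a partition with at most $660\sqrt N\leq660\sqrt\varepsilon D$ rows and columns. This proves the claim for small $\varepsilon$.

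Using multiplicativity again, we conclude that $r_\lambda^\mu>0$ for some constituent $\lambda$ of $\prod_\tau s_{\kappa^\tau}$.

\emph{Step 4: assembling the rectangles.} Place the rectangles corner to corner from northeast to southwest: first those of the $I_t$ with $t$ decreasing, then the central one, then those of the $J_t$ with $t$ increasing. (A rectangle with one side of length zero still takes up its rows or columns.) They form a skew diagram, whose outer shape we call $\Theta$. Shrinking each rectangle to its $\kappa^\tau$ gives a skew diagram with Schur function $\prod_\tau s_{\kappa^\tau}$. Therefore $\lambda\subseteq\Theta$.

For $i\in I_t$, \eqref{equation:lengths} gives
\[\Theta_i\leq q+D/4+2^t/4\leq q+l_i/3\leq\nu_i-K.\]
Similarly, $\Theta^T_j\leq p+l'_j/3$ for $j\leq q$. The boxes of $\Theta$ outside the first $p$ rows and $q$ columns form the central square. Hence $\Theta\subseteq\nu$ and $\ell(\Theta)\leq p+\ell(\nu)/3$. An index with $\lambda_i>0$ and $\nu_i-\lambda_i<K$ must satisfy $p<i\leq\ell(\Theta)$, which proves the last assertion.
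\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:diagram}]
Proposition~\ref{proposition:room} with $K=2$ shows that (A) implies (B). If $\lambda\subseteq\nu$, then $w(\lambda)\leq w(\nu)$, so (B) implies (C) by Theorem~\ref{theorem:vanishing}.
\end{proof}

\section{Individual restriction coefficients}\label{section:individual}
To pass from some partition inside $\lambda$ to $\lambda$ itself, we will fill the remaining boxes by multiplying by an $\Sym_n$-invariant. This is done through the orthogonal group $O_n$, which lies between $\Sym_n$ and $GL_n$.

\subsection{Representations of the orthogonal group}
See \cite{GW} for background. For linearly independent $u_1,\ldots,u_{\ell(\rho)}\in\K^n$, put
\[v_\rho=\bigotimes_{j=1}^{\rho_1}(u_1\wedge\cdots\wedge u_{\rho^T_j}).\]
Under $GL_n$, this vector generates $\mathbb{S}^\rho\K^n$. If the $u_i$ span an isotropic subspace, which requires $\ell(\rho)\leq n/2$, then under $O_n$ it generates an irreducible self-dual module $O^\rho$. By Witt's theorem, $O^\rho$ does not depend on the choice of such $u_i$.

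For $\ell(\alpha),\ell(\beta)\leq n/2$, let $F^{\alpha,\beta}$ be the irreducible $GL_n$-module with highest weight $(\alpha_1,\alpha_2,\ldots,-\beta_2,-\beta_1)$. We need the stable branching rule \cite[Theorem~1.1 and Section~2.4.1]{HTW}. If $\ell(\alpha)+\ell(\beta)\leq n/2$, the multiplicity of $O^\rho$ in $F^{\alpha,\beta}$ is
\begin{equation}\label{equation:branching}
\sum_{\sigma,\sigma',\gamma,\gamma'}c^\rho_{\sigma\sigma'}\,c^\alpha_{\sigma,2\gamma}\,c^\beta_{\sigma',2\gamma'}.
\end{equation}
When $\beta=\varnothing$, this is Littlewood's rule, and it accounts for all of $\mathbb{S}^\alpha\K^n$. In particular, $\mathbb{S}^\alpha\K^n$ is a sum of modules $O^\rho$ with $\rho\subseteq\alpha$.

\begin{lemma}\label{lemma:cartan}
Let all partitions below, except $\mu$, have at most $n/2$ rows.
\begin{enumerate}[label=(\alph*)]
\item If $O^\rho$ occurs in $F^{\alpha,\beta}$ and $O^{\rho'}$ occurs in $F^{\alpha',\beta'}$, then $O^{\rho+\rho'}$ occurs in $F^{\alpha+\alpha',\beta+\beta'}$.
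\item If $V_\mu$ occurs in $O^\kappa$ and $O^\pi$ has a nonzero $\Sym_n$-invariant, then $V_\mu$ occurs in $O^{\kappa+\pi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a basis $u_1,u_2,\ldots$ of a maximal isotropic subspace. Up to the order of the factors, $v_{\rho+\rho'}=v_\rho\otimes v_{\rho'}$.

(a) A module contains $O^\rho$ if and only if it has a nonzero vector that transforms like $v_\rho$ under the stabilizer in $O_n$ of the flag spanned by $u_1,\ldots,u_{\ell(\rho)}$. Multiply two such vectors in the sum of all irreducible rational $GL_n$-modules, which is a domain under the Cartan product.

(b) Realize $O^\rho$ as the space of functions $g\mapsto\phi(gv_\rho)$ on $O_n$, where $\phi$ is linear. Then $O^\kappa\cdot O^\pi\subseteq O^{\kappa+\pi}$. A transposition exchanges the two components of $O_n$, so a nonzero $\Sym_n$-invariant function vanishes identically on neither. Multiplication by it is therefore injective and $\Sym_n$-equivariant.
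\end{proof}

\subsection{Invariants of the symmetric group}
We will use the following observation twice. Let $\Gamma$ be a finite group of unitary matrices, and let $u_1,\ldots,u_\ell$ be orthonormal for the Hermitian inner product. Suppose that no nonscalar element of $\Gamma$ preserves any of the subspaces $\langle u_1,\ldots,u_j\rangle$ with $1\leq j\leq\ell$. By the Cauchy--Schwarz inequality in each tensor factor, there is $\theta<1$ such that
\begin{equation}\label{equation:overlap}
|\langle gv_\rho,v_\rho\rangle|\leq\theta^{\rho_1}
\end{equation}
for all nonscalar $g\in\Gamma$ and all $\rho$ with at most $\ell$ rows.

\begin{lemma}\label{lemma:invariant}
There is an integer $K\geq2$ with the following property. If $n\geq\max(2\ell(\rho),6)$ and at least one sixth of the parts of $\rho$ are at least $K$, then $O^\rho$ has a nonzero $\Sym_n$-invariant. In particular, $\rho$ is a constituent of $h_n[H]$.
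\end{lemma}
\begin{proof}
The case $\rho=\varnothing$ is clear. First suppose that $\rho$ has $\ell\leq22$ rows and that $n=\max(2\ell,6)$. Let $\Gamma_n$ be the group of signed permutation matrices.

An orthogonal map that preserves every member of an $SO_n$-orbit of nonzero isotropic subspaces is scalar. Indeed, the stabilizer of an isotropic line $L$ acts irreducibly on $L^\perp/L$, so $L$ is the intersection of the members that contain it. The map therefore preserves all isotropic lines, and these form an irreducible cone that spans $\K^n$. It follows that a generic $SO_n$-translate of an isotropic flag satisfies the hypothesis of \eqref{equation:overlap} for $\Gamma_n$.

The scalars $\pm1$ multiply $v_\rho$ by $(\pm1)^{|\rho|}$. So if $\rho_1\geq K$ and $K$ is large, then $\sum_{g\in\Sym_n}gv_\rho\neq0$, and if $|\rho|$ is even, then also $\sum_{g\in\Gamma_n}gv_\rho\neq0$. One value of $K$ works for all $\ell\leq22$.

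Now consider a general $\rho$. If $\ell(\rho)\geq6$, divide its rows into $\lfloor\ell(\rho)/6\rfloor$ groups of between $6$ and $11$ rows, each with a row of length at least $K$. Otherwise use a single group. Merge the groups with an odd number of boxes in pairs. We obtain $\rho=\rho^1\sqcup\cdots\sqcup\rho^t$, where the first case applies to each $\rho^i$ and at most one $|\rho^i|$ is odd. The numbers $n_i=\max(2\ell(\rho^i),6)$ sum to at most $n$. Place the flags found above in disjoint coordinate subspaces $\K^{n_i}\subseteq\K^n$. Together they span an isotropic subspace, and their basis vectors, ordered by row length, define a vector $v_\rho\in O^\rho$.

Let $W=\bigwedge\K^{\rho_1}$, with even part $W_0$ and odd part $W_1$. Identify
\[\textstyle(\bigwedge\K^n)^{\otimes\rho_1}=\bigwedge(\K^n\otimes\K^{\rho_1})=W^{\otimes n}.\]
In the middle space, $v_\rho$ is an exterior product with one factor for each box of $\rho$. So in the last space, it is $\pm v_{\rho^1}\otimes\cdots\otimes v_{\rho^t}\otimes1\otimes\cdots\otimes1$. The $\Sym_n$-coinvariants of $W^{\otimes n}$ form the degree $n$ part of the algebra
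\[\textstyle\mathcal{A}=\operatorname{Sym}(W_0)\otimes\bigwedge W_1,\]
and the $\Gamma_n$-coinvariants form $\operatorname{Sym}^n(W_0)$. The image of $v_\rho$ in $\mathcal{A}$ is, up to sign, the product of the images of the factors above, and each of these is nonzero. All but at most one have a nonzero component in the domain $\operatorname{Sym}(W_0)$. Such elements are not zero divisors, as one sees from the terms of lowest exterior degree. Hence the image of $v_\rho$ is nonzero, so its $\Sym_n$-average is nonzero.
\end{proof}

From now on, $K$ is the constant of Lemma~\ref{lemma:invariant}.

\subsection{The positivity theorems}
We first treat the case of a long first row.

\stablerange*
\begin{proof}
Take $C=\max(K,C_K)$. Proposition~\ref{proposition:room} gives $\kappa\subseteq\lambda$ with $r_\kappa^\mu>0$ such that $\lambda/\kappa$ has at least $\ell(\lambda)/2-\ell(\lambda)/3=\ell(\lambda)/6$ rows of length at least $K$. By Lemma~\ref{lemma:firstrow}, we may shrink $\kappa$ to a constituent of $s_{\hat\mu}[H_+]$. By Lemma~\ref{lemma:invariant}, $\rho=\rows(\lambda/\kappa)$ is a constituent of $h_{\mu_1-\mu_2}[H]$. Thus $s_\lambda\leq s_\kappa s_\rho\leq s_\mu[H]$, again by Lemma~\ref{lemma:firstrow}.
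\end{proof}

\individual*
\begin{proof}
Write $\mathbb{S}^\lambda\K^n=\det^m\otimes F^{\alpha,\beta}$, where $\ell(\alpha),\ell(\beta)\leq n/2$ and $\lambda^\circ=\alpha\sqcup\beta$. Then $r_\lambda^\mu$ is the multiplicity of $V_{\mu^\circ}$ in $F^{\alpha,\beta}$.

(a) We have $F^{\alpha,\beta}\subseteq\mathbb{S}^\alpha\K^n\otimes(\mathbb{S}^\beta\K^n)^*$, and $\Sym_n$-modules are self-dual. So $r_\kappa^{\mu^\circ}>0$ for some constituent $\kappa$ of $s_\alpha s_\beta$. Weyl's inequalities give $\kappa_{i+j+1}\leq\alpha_{i+1}+\beta_{j+1}$. For each value of $i+j$, choose $i$ and $j$ so that $\alpha_1,\ldots,\alpha_i,\beta_1,\ldots,\beta_j$ are the largest $i+j$ entries of $\lambda^\circ$. This shows that $\kappa\subseteq2\lambda^\circ$, and Theorem~\ref{theorem:vanishing} applies.

(b) If $\lambda^\circ=\varnothing$, the inequalities force $\mu^\circ=(n)$, and we are done. Otherwise $\lambda_1-\lambda_n\geq C$. If $n<200$, apply \eqref{equation:overlap} to $\Gamma=\Sym_n$, a generic flag with $\ell=n-1$, and $\rho_i=\lambda_i-\lambda_n$. For large $C$, the vectors $gv_\rho$ are linearly independent, so $\mathbb{S}^\lambda\K^n$ contains the regular representation. Assume from now on that $n\geq200$.

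\emph{Step 1: reducing the number of rows.} Let $k=\lfloor n/8\rfloor$, so that $n\leq9k\leq\binom{k+1}2$. Let $\nu=\lfloor\lambda^\circ/C\rfloor$, and let $\nu'$ consist of its first $2k$ rows. We claim that $w^*(\mu^\circ)\leq19w(\nu')$ for every $w$.

If $a_k=\infty$, put $\tilde w=w$. Otherwise let $\tilde w$ have the same $y$-variables as $w$, and $n$ $x$-variables with weights $\min(a_i,2a_k)$. The quadratic monomials in the $k$ lightest $x$-variables show that $A_n\leq2a_k$. Every letter of $\tilde w$ of weight less than $2a_k$ is a letter of $w$ with the same weight. So in both cases $w^*(\mu^\circ)\leq\tilde w^*(\mu^\circ)$. Let $S=\sum_{j\leq\nu_{2k}}\min(a_k,b_j)$. Rows $k+1,\ldots,2k$ show that $kS\leq w(\nu')$. Hence
\[w^*(\mu^\circ)\leq\tilde w^*(\mu^\circ)\leq\tilde w(\nu)\leq w(\nu')+2nS\leq19w(\nu').\]

Let $M=19C_0$. Since $w(M\nu')\geq Mw(\nu')$, Theorem~\ref{theorem:diagram} applies to $M\nu'$. By Littlewood's rule, $V_{\mu^\circ}$ then occurs in $O^\kappa$ for some $\kappa\subseteq M\nu'$. Column $j$ of $M\nu$ is column $C\lceil j/M\rceil$ of $\lambda^\circ$. So if $C\geq2(K+M+1)$, then
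\begin{equation}\label{equation:columns}
\kappa^T_j\leq\min\big(n/4,\ (\lambda^\circ)^T_{2(K+j+1)}\big)\qquad\text{for all $j\geq1$.}
\end{equation}

\emph{Step 2: producing a prescribed column.} Let $\alpha^t$ and $\beta^t$ consist of columns $2t-1$ and $2t$ of $\alpha$ and $\beta$, and let $F_t=F^{\alpha^t,\beta^t}$. Write $c\geq d$ and $c'\geq d'$ for the lengths of these columns. Call $t$ \emph{exceptional} if $c+c'>n/2\geq d+d'$. At most one $t$ is exceptional.

By \eqref{equation:branching} and Lemma~\ref{lemma:cartan}(a), $F_t$ always contains $O^{\alpha^t+\beta^t}$. We claim that if $t$ is not exceptional and $1\leq i\leq\min(n/4,d+d')$, then $F_t$ contains some $O^\rho$ such that $\rho$ has a column of length $i$ and $\ell(\rho)\leq\min(n/2,c+c')$.

If $i\leq d$, remove $d-i$ rows of length $2$ from $\alpha^t$ to get $\sigma$. By \eqref{equation:branching}, $O^\sigma$ occurs in $F^{\alpha^t,\varnothing}$ and $O^{\beta^t}$ occurs in $F^{\varnothing,\beta^t}$. So $\rho=\sigma+\beta^t$ works. The case $i\leq d'$ is symmetric. Otherwise $d+d'<n/2$, so $c+c'\leq n/2$ and \eqref{equation:branching} applies to $F_t$ itself. Remove $d+d'-i$ rows of length $2$ from $\beta^t$ to get $\sigma'$, and take $\rho=\alpha^t\sqcup\sigma'$. This proves the claim.

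\emph{Step 3: filling the remaining columns.} Assign column $j$ of $\kappa$ to the $j$th nonexceptional index $t>K$, so that $t\leq K+j+1$. By \eqref{equation:columns} and Step~2, $F_t$ contains some $O^{\rho^t}$ in which $\rho^t$ has a column of length $\kappa^T_j$. For all other $t$, put $\rho^t=\alpha^t+\beta^t$. Then $\sum_t\rho^t=\kappa+\pi$ for a partition $\pi$, and $O^{\kappa+\pi}$ occurs in $F^{\alpha,\beta}$ by Lemma~\ref{lemma:cartan}(a).

We have $\ell(\pi)\leq\min(n/2,\ell(\lambda^\circ))$. The columns of $\pi$ include the first $K$ columns of both $\alpha$ and $\beta$, so
\[\pi^T_K\geq\max(\alpha^T_K,\beta^T_K)\geq\tfrac12(\lambda^\circ)^T_K\geq\tfrac14\ell(\lambda^\circ)\geq\tfrac14\ell(\pi).\]
By Lemma~\ref{lemma:invariant}, $O^\pi$ has a nonzero invariant. By Lemma~\ref{lemma:cartan}(b), $V_{\mu^\circ}$ occurs in $O^{\kappa+\pi}$, and hence in $F^{\alpha,\beta}$.
\end{proof}

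For wide rectangles, a single weighting decides positivity up to a constant. Let $N_k(\mu)=w^*(\mu)$, where $w$ has $k$ $x$-variables of weight $1$ and no $y$-variables.

\begin{coro}
There is an absolute constant $C'$ such that whenever $1\leq k\leq\min(L,|\mu|/2)$, the coefficient $r^\mu_{(L^k)}$ is zero if $L<N_k(\mu)/k$ and positive if $L\geq C'(1+N_k(\mu)/k)$.
\end{coro}
\begin{proof}
The first statement is Theorem~\ref{theorem:vanishing}. In the second, $N=N_k(\mu)$ satisfies $N/k\leq L/C'$ and $\sqrt N\leq L/\sqrt{C'}$. For large $C'$, Theorem~\ref{theorem:vanishing} and Proposition~\ref{proposition:rectangle} give a partition $\kappa\subseteq(\lfloor L/C\rfloor^k)$ with $r_\kappa^\mu>0$. So $(\lfloor L/C\rfloor^k)\succeq\mu$, and Theorem~\ref{theorem:individual}(b) applies.
\end{proof}

For fixed $k$, the largest value of $N_k(\mu)$ is $N_k(1^n)$, which has order $n^{1+1/k}$. This is therefore the order of the width at which a rectangle with $k$ rows begins to contain every Specht module of $\Sym_n$.

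\section{Kronecker coefficients as restriction coefficients}\label{section:kronecker}
We finish with the obstructions to an exact criterion.

\begin{exam}
Let $\nu=(2,2)$ and $\mu=(1^4)$. For every weighting, $A_2\leq a_1$, $A_3\leq a_2$, and $A_4\leq a_1+a_2$. So
\[w^*(\mu)\leq2\min(a_1,b_1)+2\min(a_2,b_1)\leq w(\nu).\]
However, the terms of $e_4[H]$ of degree at most $4$ are $e_3+e_4+e_2h_2$, and none of their constituents fits inside $\nu$. Thus Theorem~\ref{theorem:diagram} fails with $C_0=1$.
\end{exam}

The last theorem comes from the case of equality in Theorem~\ref{theorem:vanishing}. The device of forcing all light monomials to be used also underlies the hardness proofs in \cite{IMW,FI}.

\kronecker*
\begin{proof}
Let $w$ have no $y$-variables, and let its $x$-variables be $x'_1,\ldots,x'_k$ of weight $2$ and $x''_1,\ldots,x''_k$ of weight $3$. There are $u$ letters of weight less than $5$, namely $1$, $x'_i$, $x''_i$, and $x'_ix'_j$. Their product is $\prod_i(x'_i)^{k+2}x''_i$. The letters of weight $5$ are the $k^2$ products $x'_ix''_j$.

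In a tableau of shape $\mu$ and least weight, the first $u$ rows are constant and use the $u$ lightest letters. The other rows form an arbitrary semistandard tableau of shape $\gamma$ in the letters of weight $5$. So the part of \eqref{equation:letters} of weight $w^*(\mu)$ is
\[\prod_i(x'_i)^{k^2+2k}(x''_i)^k\cdot\sum_{\rho,\sigma}g_{\rho\sigma\gamma}\,s_\rho(x')s_\sigma(x'').\]
For $\ell(\kappa)\leq2k$, the part of $s_\kappa(x',x'')$ of least weight is
\[s_{(\kappa_1,\ldots,\kappa_k)}(x')\,s_{(\kappa_{k+1},\ldots,\kappa_{2k})}(x'').\]
These products are linearly independent, and no constituent $\kappa$ of $s_\mu[H]$ has $w(\kappa)<w^*(\mu)$. Since $w(\lambda)=w^*(\mu)$, comparing coefficients gives $r_\lambda^\mu=g_{\alpha\beta\gamma}$. If $\kappa\subsetneq\lambda$, then $w(\kappa)<w^*(\mu)$, so $r_\kappa^\mu=0$.

Finally, $\lambda$ and $\mu$ have size $O(k^3)$, and deciding whether $g_{\alpha\beta\gamma}>0$ is NP-hard for unary input by the theorem of Ikenmeyer, Mulmuley, and Walter \cite{IMW}.
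\end{proof}

\end{document}
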